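\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\I}{\mathcal I}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{\large A SHORT PROOF OF THE MONODROMY CONJECTURE\\ FOR IDEALS IN DIMENSION TWO}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Proeyen and Veys proved that each pole of the local topological zeta function of an ideal in two variables gives an eigenvalue of Verdier monodromy. We give a short proof of their theorem, which uses no earlier result on the poles or the numerical data of curves or ideals. We first observe, in any dimension, that a single connected component of the divisor relevant to a root of unity suffices to detect it as an eigenvalue. In dimension two we then find such a component from the fact that certain positive numbers add up to two.
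\end{abstract}

\begin{center}
\footnotesize\emph{2020 Mathematics Subject Classification.} 14E15, 32S40, 14H20.
\end{center}

\section{Introduction}

The monodromy conjecture predicts that the poles of the zeta functions of a polynomial are reflected in the monodromy of its Milnor fibres. It makes sense for an ideal as well, with Verdier's monodromy \cite{Verdier} in the place of Milnor's. For ideals in two variables it is a theorem of Van Proeyen and Veys \cite{VPV}. The aim of this paper is to prove that theorem more simply.

\medskip

Let $\I\subset\C[x_1,\dots,x_n]$ be a nonzero ideal vanishing at the origin. Let $X\subset\C^n$ be an affine open neighbourhood of $0$, and $Y\subset X$ the subscheme defined by $\I$. A \emph{principalization} of $\I$ is a proper birational morphism $\psi:\tilde X\to X$ from a smooth variety, which is an isomorphism over $X\setminus Y$, and for which $\psi^{-1}(Y)$ is a divisor $\tilde E$ with simple normal crossings. We write this divisor and the relative canonical divisor as
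\[
\tilde E=\sum_{i\in J}N_iE_i,\qquad K_\psi=\sum_{i\in J}(\nu_i-1)E_i .
\]
For $I\subset J$, let $E_I^\circ$ be the set of points that lie on $E_i$ exactly for $i\in I$. The \emph{local topological zeta function}
\[
Z_{top,\I}(s)=\sum_{I\subset J}\chi\bigl(E_I^\circ\cap\psi^{-1}(0)\bigr)\prod_{i\in I}\frac1{\nu_i+sN_i}
\]
is independent of $\psi$; see \cite{DL} and \cite[(2.4)]{VZ}.

\begin{description}
\item[\normalfont\underline{Monodromy Conjecture.}] For every pole $s_0$ of $Z_{top,\I}(s)$, the number $\exp(2\pi\ii s_0)$ is an eigenvalue of the Verdier monodromy of $\I$.
\end{description}

For one polynomial in two variables this is due to Loeser \cite{Loeser}. Rodrigues \cite{Rodrigues} found a more elementary proof, of which Veys gives a simplified version in \cite{Veys}. Recently Esterov \cite{Esterov} and Budur, Shi and Zuo \cite{BSZ} used periods and archimedean integrals to prove the stronger Bernstein--Sato form of the conjecture, for certain poles of one polynomial in any number of variables.

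For ideals, the only proof known to us is that of \cite{VPV}, which follows the strategy of Rodrigues. It rests on the classification of the poles in \cite{VPVpoles}, and on bounds for the numerical data that are transferred from \cite{Loeser} by means of a generic curve of the ideal. The eigenvalue is then read off from a formula of A'Campo type. This requires showing that a sum $\sum_{d\mid N_i}\chi(E_i^\circ)$ is nonzero, where $d$ is the denominator of $s_0$. The terms have both signs, so every connected component of the union of the curves involved must be examined. The same cancellation problem arises in \cite{LVP}.

\medskip

Our proof differs in two ways. First, the cancellation problem need not be solved. Different connected components give different \emph{direct summands} of the cohomology on which the monodromy acts, so one component with nonzero Euler characteristic is enough. Second, such a component can be found among the curves with $\nu_i+s_0N_i=0$, using only the adjunction formula and one inequality, which we prove directly for ideals in a few lines. Generic curves, the classification of the poles and the analysis of the rest of the dual graph all disappear. The case of one polynomial is reproved, not assumed. We use only standard facts about nearby cycles and about blowing up points on surfaces.

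\medskip

In \S2 we identify Verdier's monodromy with a Milnor monodromy on the blow-up of $\I$. In \S3 we prove the criterion for eigenvalues. Both sections hold in any dimension. The conjecture for $n=2$ is proved in \S4, and \S5 contains two examples.

\section{The monodromy of Verdier}

Let $\pi:B\to X$ be the blow-up of $\I$, and put $E=\pi^{-1}(Y)$ and $A=\mathcal O(X)$. The deformation to the normal cone is $\hat X=\Spec A[t,\I t^{-1}]$. Its fibre $t=0$ is the normal cone $C_YX$, whose projectivization is $E$. Thus each point $e\in E$ corresponds to a $\C^*$-orbit in $C_YX$, the \emph{ruler} over $e$.

We write $\Psi$ for nearby cycles. Verdier's specialization of the constant sheaf is the complex $\Psi_t\C$ on $C_YX$. Its cohomology sheaves are locally constant on each ruler \cite{Verdier}. The \emph{eigenvalues of monodromy of $\I$ at $e$} are the monodromy eigenvalues of these local systems on the ruler over $e$. Reversing the orientation inverts the eigenvalues. This is harmless, because our criterion will depend only on the order of a root of unity.

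The next lemma is implicit in the proof of \cite[Theorem 3.2]{VPV}. We check it in a chart.

\begin{lemma}\label{chart}
Let $f\in\I$ generate $\I\mathcal O_B$ at $e\in E$, and let $F_e$ be the Milnor fibre of $f:(B,e)\to(\C,0)$. The eigenvalues of monodromy of $\I$ at $e$ are those of the Milnor monodromy on $H^*(F_e,\C)$.
\end{lemma}

\begin{proof}
The point $e$ lies in the chart $B_f=\Spec A[\I/f]$ of $B$. For $u=f/t$ we have
\[
A[t,\I t^{-1}][u^{-1}]=A[\I/f][u,u^{-1}].
\]
So $B_f\times\C^*$ is open in $\hat X$. On this open set $t=f/u$, and the ruler over $e$ is $\{e\}\times\C^*$. Near the circle $\{e\}\times S^1$, a nearby fibre $t=\eta$ has equation $f=\eta u$. It is therefore the pull-back, along $u\mapsto\eta u$, of the Milnor fibration of $f$ at $e$ (which exists also when $B$ is singular \cite{Le}). Hence the stalk of $\Psi_t\C$ at $(e,u)$ is the cohomology of the Milnor fibre over $\eta u$, and one turn of $u$ induces the Milnor monodromy.
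\end{proof}

\section{A criterion for eigenvalues of monodromy}

By the universal property of blowing up, $\psi=\pi\circ\varphi$ for a proper morphism $\varphi:\tilde X\to B$, which is an isomorphism over $B\setminus E$. For an integer $d\geq1$ we put
\[
D_d=\bigcup_{d\mid N_i}E_i,\qquad D_d^\circ=\bigcup_{d\mid N_i}E_i^\circ .
\]

\begin{theorem}\label{criterion}
Let $\lambda$ be a root of unity of order $d$, and let $e\in E$. If some connected component $\Gamma$ of $D_d\cap\varphi^{-1}(e)$ satisfies $\chi(\Gamma\cap D_d^\circ)\neq0$, then $\lambda$ is an eigenvalue of monodromy of $\I$ at $e$.
\end{theorem}

We use three standard facts \cite[\S\S4.1--4.2]{Dimca}. Nearby cycles commute with proper direct images. They are the direct sum of their generalized eigencomplexes for the monodromy. Finally, the Euler characteristic of a constructible complex on a compact variety is the sum, over the strata, of the Euler characteristic of the stratum times that of the stalk.

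\begin{proof}
Take $f$ as in Lemma \ref{chart}, and let $\mathcal G$ be the $\lambda$-summand of $\Psi_{f\circ\varphi}\C$. The generalized $\lambda$-eigenspace of $H^*(F_e,\C)$ is then $\mathbb H^*(\varphi^{-1}(e),\mathcal G)$.

At a point of $E_I^\circ$ over $e$, the function $f\circ\varphi$ equals $\prod_{i\in I}z_i^{N_i}$ in suitable analytic coordinates. Its Milnor fibre retracts onto $\gcd_{i\in I}N_i$ tori $(S^1)^{|I|-1}$, and the monodromy is a translation that permutes them cyclically. So the stalk of $\mathcal G$ has the cohomology of $(S^1)^{|I|-1}$ if $d\mid N_i$ for all $i\in I$, and is zero otherwise.

In particular $\mathcal G$ vanishes outside $D_d$, so $\mathbb H^*(\Gamma,\mathcal G)$ is a direct summand of $\mathbb H^*(\varphi^{-1}(e),\mathcal G)$. The stalks have Euler characteristic $1$ on $D_d^\circ$ and $0$ elsewhere. Hence this summand has Euler characteristic $\chi(\Gamma\cap D_d^\circ)$, and is nonzero.
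\end{proof}

\begin{remark}
The local computation is that of A'Campo \cite{ACampo}. Adding the Euler characteristics of all components $\Gamma$ gives his formula, in the version for ideals of \cite[Theorem 3.2]{VPV}. What we gain comes from not adding them. For one polynomial, Esterov \cite{Esterov} also locates eigenvalues near a prescribed exceptional curve, by means of periods.
\end{remark}

\section{The Monodromy Conjecture}

In this section $n=2$.

\begin{theorem}[Van Proeyen--Veys]\label{main}
Let $\I\subset\C[x,y]$ be a nonzero ideal vanishing at the origin, and let $s_0$ be a pole of $Z_{top,\I}(s)$. Then $\exp(2\pi\ii s_0)$ is an eigenvalue of monodromy of $\I$ at some point $e\in E$. One can take $\pi(e)$ in any given neighbourhood of $0$.
\end{theorem}

We prepare the proof with some notation and two lemmas. To construct $\psi$, blow up the origin, and then keep blowing up points over it at which the total transform of $\I$ is not yet the ideal of a normal crossings divisor. We shrink $X$ so that the result is a principalization and every component of $Y$ contains $0$. The exceptional curves form a tree of projective lines with union $\psi^{-1}(0)$.

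At each stage, the \emph{weak transform} of $\I$ is the total transform divided by the highest possible powers of the equations of the exceptional curves. Let $\mu(p)$ be its order at a point $p$. Then:
\begin{itemize}
\item $\mu(p)\geq1$ at every centre $p$. Indeed, $\mu(0)\geq 1$, and where $\mu=0$ the total transform already has normal crossings.
\item $\mu(q)\leq\mu(p)$ for every point $q$ of the curve created by blowing up $p$. Indeed, the new weak transform contains the strict transform of an element of order $\mu(p)$, and blowing up does not increase the multiplicity of a curve.
\end{itemize}

Fix a rational number $c>0$ and put
\[
b_i=cN_i-\nu_i+1,\qquad\text{so that}\qquad \sum_{i\in J}b_iE_i=c\tilde E-K_\psi .
\]
A non-exceptional component has $\nu_i=1$, hence $b_i>0$. The curve created by blowing up $p$ has $N=\mu(p)+\sum N_k$ and $\nu-1=1+\sum(\nu_k-1)$, where the sums run over the exceptional curves $E_k$ through $p$. Its coefficient is therefore
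\begin{equation}\label{recursion}
b(p)=c\mu(p)-1+\sum b_k .
\end{equation}

In terms of the usual numbers $\alpha_j=1-b_j$, the two lemmas amount to the bound $\alpha_j<1$ and the linear relation of Loeser \cite{Loeser}, extended to ideals in \cite[\S3]{VPVpoles}. We prove them directly. The idea for the first is the familiar fact that a pair of multiplicity at most one on a smooth surface is canonical; compare \cite[Theorem 4.5]{KM}.

\begin{lemma}\label{positive}
If $E_i$ is exceptional and $b_i=1$, then $b_j>0$ for every $E_j$ that meets $E_i$.
\end{lemma}

\begin{proof}
Put $m(p)=c\mu(p)+\sum\max(b_k,0)$, summing again over the exceptional curves through $p$. If $m(p)\leq1$, then $b(p)\leq0$ by \eqref{recursion}, and hence $m(q)\leq m(p)$ for all $q$ on the new curve. By induction, every curve lying over such a point $p$ has coefficient at most $0$.

Suppose that $b_j\leq0$, so that $E_j$ is exceptional. Among the centres over which $E_j$ lies, let $p$ be the first with $b(p)\leq0$. The exceptional curves through $p$ were created by earlier such centres, so their coefficients are positive. Thus $m(p)=b(p)+1\leq1$. Since $E_i$ meets $E_j$, it either lies over $p$ or is the strict transform of an exceptional curve through $p$. In the first case $b_i\leq0$, and in the second $b_i\leq m(p)-c\mu(p)<1$. Both contradict $b_i=1$.
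\end{proof}

\begin{lemma}\label{sum}
If $\varphi$ contracts $E_i$ to a point and $b_i=1$, then $\sum_{j\neq i}b_j\,(E_j\cdot E_i)=2$.
\end{lemma}

\begin{proof}
The curve $E_i$ is exceptional, since $\psi=\pi\circ\varphi$ contracts it. As $\tilde E$ is the pull-back of the Cartier divisor $E$, we have $\tilde E\cdot E_i=0$. The adjunction formula now gives
\[
E_i^2+\sum_{j\neq i}b_j\,(E_j\cdot E_i)=(c\tilde E-K_\psi)\cdot E_i=E_i^2+2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c=-s_0$, and let $d$ be its denominator, which is the order of $\exp(2\pi\ii s_0)$. Then
\[
\nu_j+s_0N_j=1-b_j,\qquad\text{and}\qquad d\mid N_j\iff b_j\in\Z .
\]
Call $E_i$ \emph{critical} if $b_i=1$. Critical curves are contained in $D_d$.

Suppose first that some critical curve $E_i$ is not contracted by $\varphi$. For all but finitely many $e\in\varphi(E_i)$, the fibre $\varphi^{-1}(e)$ is finite and contains a point of $E_i^\circ$. Theorem \ref{criterion} applies with this point as $\Gamma$. Since $\psi(E_i)$ is the origin or a curve through it, we can take $\pi(e)$ as close to $0$ as we wish.

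Suppose now that all critical curves are contracted by $\varphi$. On a critical curve, give each point of intersection with another component $E_j$ the \emph{weight} $b_j$. By the two lemmas,
\begin{equation}\label{weights}
\text{the weights on a critical curve are positive and add up to }2 .
\end{equation}
We claim that some connected component $\Gamma$ of the union of the critical curves meets the non-critical components in $r\geq3$ points.

\begin{itemize}
\item If some component $\Gamma$ is reducible, it is a tree with at least two ends. On an end, exactly one weight equals $1$. The other weights add up to $1$, so there are at least two of them. Thus $r\geq4$.

\item Otherwise the critical curves are disjoint. Then $s_0$ is a simple pole, with residue
\[
\sum_{E_i\text{ critical}}\frac1{N_i}\Bigl(2-r_i+\sum_w\frac1{1-w}\Bigr),
\]
where $w$ runs over the $r_i\geq1$ weights on $E_i$. By \eqref{weights} the bracket vanishes if $r_i=1$, since then $w=2$. It also vanishes if $r_i=2$, since then $1-w=-(1-w')$. As the residue is nonzero, some $r_i$ is at least $3$, and we take $\Gamma=E_i$.
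\end{itemize}

In both cases every curve of $\Gamma$ carries at least two weights, so by \eqref{weights} all these weights lie strictly between $0$ and $2$. A non-critical $E_j$ that meets $\Gamma$ therefore has $b_j\notin\Z$. This means that $\Gamma$ is a connected component of $D_d$.

As $\Gamma$ is connected, $\varphi$ maps it to a single point $e$, and $\pi(e)=0$. If the tree $\Gamma$ consists of $k$ projective lines, then
\[
\chi(\Gamma\cap D_d^\circ)=2k-2(k-1)-r=2-r\neq0 .
\]
Theorem \ref{criterion} completes the proof.
\end{proof}

\begin{remark}
As in \cite{VPV}, the result extends to the motivic zeta function, and hence to its Hodge specialization. Up to a power of the class $\LL$ of the affine line, this function is
\[
\sum_{I\subset J}[E_I^\circ\cap\psi^{-1}(0)]\prod_{i\in I}\frac{\LL-1}{T_i-1},\qquad T_i=\LL^{\nu_i+sN_i}.
\]
Suppose that $\exp(-2\pi\ii c)$ is not an eigenvalue of monodromy. The proof above shows that the critical curves are contracted by $\varphi$, are disjoint, and carry one or two weights each. Let $E_i$ be one of them, with neighbours $E_j$ and $E_k$; if it has only one neighbour, put $T_k=\LL$. For $\kappa=-E_i^2$, the relation $\tilde E\cdot E_i=0$ and adjunction give $T_jT_k=T_i^\kappa$. The terms involving $E_i$ thus add up to
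\[
\frac{(\LL-1)^2}{T_i-1}\Bigl(1+\frac1{T_j-1}+\frac1{T_k-1}\Bigr)
=\frac{(\LL-1)^2\,(1+T_i+\dots+T_i^{\kappa-1})}{(T_j-1)(T_k-1)} .
\]
So all denominators $T_i-1$ with $\nu_i/N_i=c$ cancel, and $-c$ is not a pole.
\end{remark}

\section{Two examples}

We write $E_i(N_i,\nu_i)$ for a component with its numerical data.

\medskip

(1) Let $\I=(x^3-y^2,\,x^5y)$, a variant of the third example of \cite{VPV}. The principalization consists of a chain of curves $E_j(j+3,j+2)$ for $3\leq j\leq10$, and two curves $E_1(2,2)$ and $E_2(3,3)$ that meet $E_3$. The map $\varphi$ contracts $E_1,\dots,E_9$ to one point $e$. The poles are $-\frac{12}{13}$ and $-\frac56$.

For $c=\frac{12}{13}$ the critical curve is $E_{10}$, which is not contracted. For $c=\frac56$ the critical curve is $E_3$, with weights $\frac23,\frac12,\frac56$. Here $D_6=E_3\sqcup E_9$. The component $\Gamma=E_3$ has $\chi(E_3^\circ)=-1$, so the primitive sixth roots of unity are eigenvalues at $e$. The other component $E_9$ lies in the same fibre, but we need no information about it.

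\medskip

(2) Let $\I$ be generated by $(x^2+y^3)(x^3+y^2)$, so that $B=X$. The first exceptional curve $E_1(4,2)$ meets two curves with data $(10,5)$. Each of these also meets a curve with data $(5,3)$ and a branch of the strict transform. For the double pole $-\frac12$, the critical curves form a chain $\Gamma$ of length three, with weights $1,\frac12,\frac12$ on each end. Thus $r=4$, and $-1$ is an eigenvalue at the origin.

\end{document}
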